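\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\vep}{\varepsilon}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{The Number-Theoretical Spin Chain\\ in the Critical Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knauf observed numerically that the partition functions of the
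number-theoretical spin chain, twisted by the Liouville function, converge
to a quotient of zeta functions for $\Re s>3/2$, well beyond the phase
transition at $s=2$. Using the recently proved Riemann hypothesis for
Dirichlet $L$-functions, we prove this for $\Re s>5/3$. We also obtain a
prime number theorem for the chain at every temperature above the critical
one. At infinite temperature it counts the primes in Stern's diatomic
sequence.
\end{abstract}

\section{Introduction}

Can the partition functions of a spin chain converge, as its length $k$
grows, at a temperature where the sum of the Boltzmann factors is
exponentially large in $k$? This would require giving the configurations
signs which cancel all of that growth.

In 1998 Knauf \cite{Kn2} found numerical evidence that arithmetic supplies
such signs. The energies of the number-theoretical spin chain are logarithms
of integers $h^C_k(\sigma)$. With the Liouville function $\lambda$, which
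is completely multiplicative and equals $-1$ at the primes, one has
\begin{equation}\label{conj}
\lim_{k\to\infty}\sum_{\sigma\in\{0,1\}^k}
\frac{\lambda(h_k^C(\sigma))}{h_k^C(\sigma)^{s}}
=\frac{\zeta(s)\,\zeta(2s-2)}{\zeta(s-1)\,\zeta(2s)}
\end{equation}
in the low temperature region $\Re s>2$, by absolute convergence. His
conjecture is that (\ref{conj}) persists for $\Re s>3/2$. Because of the
denominator $\zeta(s-1)$, this implies the Riemann hypothesis. A link of
this kind between the chain and the zeroes is what Contucci, Kleban and
Knauf \cite{CKK} give as the chief reason for studying it.

The Riemann hypothesis has now been proved by other means, for all Dirichlet
$L$-functions \cite{Al}. The proof is formally verified, and \cite{Ba,Li}
are written accounts. This does not decide whether the chain approximates
$\zeta$ in its critical strip. The sum in (\ref{conj}) is not a partial sum
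of a Dirichlet series. An integer $n$ occurs in it once for each reduced
fraction $a/n\in(0,1]$ whose partial quotients add up to at most $k+1$,
and one has to show that $\lambda$ is nearly orthogonal to these irregular
multiplicities. As far as we know, (\ref{conj}) has not been proved at any
point with $\Re s<2$, even assuming the Riemann hypothesis.

Here we prove (\ref{conj}) for $\Re s>5/3$ ({\em Theorem \ref{main}}). This
covers two thirds of the width of the conjectured strip. The range
$3/2<\Re s\le5/3$ remains open. The proof cuts the chain in two
({\em Sect.\ 3}) and estimates the resulting bilinear form by a fourth
moment of character sums ({\em Sect.\ 4}).

In {\em Sections 6 and 7} we turn to the Gibbs measures. Throughout the high
temperature phase the expectation of the Liouville function tends to zero
and that of the von Mangoldt function tends to $\pi^2/6$, both
exponentially fast ({\em Theorem \ref{pnt}}). An asymptotic formula for the
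number of primes in Stern's sequence follows ({\em Corollary \ref{stern}}).

The closest earlier method is that of Bourgain and Kontorovich \cite{BK}
for Zaremba's conjecture, sharpened by Huang \cite{Hua} and Kan \cite{Ka}.
We take from it the idea of treating a denominator as a scalar product of
two vectors, but use multiplicative characters in place of the circle
method. Characters modulo a determinant enter in a similar way in the work
of Friedlander and Iwaniec \cite{FI} and of Merikoski \cite{Me} on Gaussian
primes.

\section{The Model}

The chain of \cite{Kn1} has the {\em canonical} energy $\ln h_k^C$ on
$\{0,1\}^k$, where
\[h_0^C:=1,\qquad
h^C_{k+1}(\sigma,\sigma_{k+1}):=h_k^C(\sigma)+\sigma_{k+1}h_k^C(1-\sigma).\]
Its {\em grand canonical} energy is the logarithm of
$h_k^G(\sigma):=h^C_{k+1}(\sigma,1)$. Contucci and Knauf \cite{CK} located
its only phase transition at inverse temperature $\beta=2$. The Farey chain
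of Kleban and \"Ozl\"uk \cite{KO} has the same limit free energy, and we use
the matrix description by which the two are compared in \cite{CKK}.

A {\em word} $w$ of length $|w|\ge0$ is a product of $|w|$ factors, each
equal to
\[A:=\begin{pmatrix}1&0\\1&1\end{pmatrix}\qquad\mbox{or}\qquad
B:=\begin{pmatrix}1&1\\0&1\end{pmatrix}.\]
Put $\one:=(1,1)^t$ and $h(w):=\one^tw\one$. Appending a spin multiplies
the vector $(h_k^C(\sigma),h_k^C(1-\sigma))^t$ by $A$ or by $B$. So the
values of $h_k^G$ are those of $h$ on the words of length $k$. The
partition functions twisted by an arithmetic function $g$ are
\begin{align}
Z_k^G(s,g)&:=\sum_{|w|=k}g(h(w))\,h(w)^{-s},\nonumber\\
Z_k^C(s,g)&:=\sum_\sigma g(h_k^C(\sigma))\,h_k^C(\sigma)^{-s}
=g(1)+\sum_{j<k}Z_j^G(s,g).\label{ZC}
\end{align}
We omit $g$ when $g=1$, and write
$\LA g\RA_k:=Z_k^G(\beta,g)/Z_k^G(\beta)$.

We shall need three properties of the chain.
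\begin{enumerate}
\item
By Euclid's algorithm $w\mapsto w\one$ is a bijection from the words onto
the primitive integer vectors with positive entries. We set
$\ell(w\one):=|w|$. In particular $h$ takes each value $n\ge2$ exactly
$\varphi(n)$ times. By induction $|w|+2\le h(w)\le2^{|w|+1}$, and the ratio
of the two entries of $w\one$ is at most $|w|+1$.
\item
We have $h(ww')\le h(w)h(w')$, hence
$Z^G_{j+k}(\beta)\ge Z_j^G(\beta)Z_k^G(\beta)$ for $\beta\ge0$. By
\cite{CK} (see also \cite[Sects.\ 5 and 7]{CKK}),
\begin{equation}\label{growth}
r(\beta):=\lim_{k\to\infty}Z_k^G(\beta)^{1/k}>1\qquad(0\le\beta<2).
\end{equation}
\item
Since $(A+B)\one=3\cdot\one$, we have $\sum_{|w|=k}h(w)=2\cdot3^k$.
Jensen's inequality then gives
$Z_k^G(\beta)\ge2^{k-\beta}(3/2)^{-\beta k}$ for $\beta\ge0$.
\end{enumerate}
By 1), the limit of $Z_k^C(s,\lambda)$ for $\Re s>2$ is
$\sum_n\lambda(n)\varphi(n)n^{-s}$, which is the right side of
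(\ref{conj}).

Below, $\vep>0$ is arbitrarily small and $c>0$ is a constant which may
depend on $\beta$. Both may change from line to line. Implied constants may
depend on $\vep$, on $\beta$, and on a compact set containing $s$.

The theorem we take from \cite{Al,Li} is that {\em no Dirichlet
$L$-function vanishes for $\Re s>1/2$}. It is used only through
Littlewood's bounds \cite[Theorems 5.17 and 5.19]{IK}: for a character
$\chi$ modulo $m$,
\begin{equation}\label{grh}
\Big|\frac1{L(y,\chi)}\Big|+\Big|\frac{L'(y,\chi)}{L(y,\chi)}\Big|
\ll\big(m(1+|\Im y|)\big)^\vep
\quad(\Re y\ge\tfrac12+\vep,\ |y-1|\ge\vep).
\end{equation}

We fix a smooth $\Theta\ge0$ supported in $[1/2,2]$ such that
$\sum_N\Theta(n/N)=1$ for $n\ge1$, where $N$ runs over $1,2,4,\ldots$. Put
\[W(x):=\Theta(x)x^{-s},\qquad
\widetilde W(y):=\int_0^\infty W(x)x^{y-1}\,dx.\]
The function $\widetilde W$ is entire and decays rapidly in vertical
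strips.

\section{Cutting the Chain}

If $w=w'w''$, then $h(w)=u\cdot v$ with $u:=(w')^t\one$ and $v:=w''\one$.
As $A^t=B$, we also have $|w|=\ell(u)+\ell(v)$. We cut at a domain wall,
since then $u\cdot v$ has the size of $|u|\,|v|$.

Let $X_0>1$ and $N\ge4X_0$. For $X\in\{X_0,2X_0,4X_0,\ldots\}$ with
$X\le2N$ put $Y:=2N/X$ and
\begin{align*}
U_X&:=\{u\in\bZ^2\mbox{ primitive}\mid X\le u_1<2X,\ 1\le u_2<X_0\},\\
V_X&:=\{v\in\bZ^2\mbox{ primitive}\mid Y/16\le v_1\le Y,\ 1\le v_2\le v_1\}.
\end{align*}

\begin{lemma}\label{cut}
If $f$ is supported in $[N/2,2N]$, then for all $z\in\bC$
\[\sum_wz^{|w|}f(h(w))=
2\sum_X\sum_{u\in U_X}\sum_{v\in V_X}z^{\ell(u)}z^{\ell(v)}f(u\cdot v).\]
\end{lemma}
\begin{pf}
If $h(w)\ge N/2$, then $w^t\one$ has an entry $\ge X_0$. Take the shortest
initial subword with this property. It is not empty, since $X_0>1$.
Interchanging $A$ and $B$ preserves $h$ and the length, so at the cost of
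the factor $2$ we may suppose that it ends with $A$. Extend it to the end of
that run of $A$'s, call the result $w'$, and write $w=w'w''$.

Appending $A$ to $w'$ changes $u$ into $(u_1+u_2,u_2)$. Hence
$u_2<X_0\le u_1$. Moreover $w''$ is empty or begins with $B$, which is
equivalent to $v_1\ge v_2$.

Conversely, let $u,v$ be positive primitive vectors satisfying these
inequalities. Then $w'$ ends with $A$, and before its last run of $A$'s the
larger entry was $u_2<X_0$. So the rule cuts $w'w''$ exactly after $w'$.

Finally $u_1v_1\le u\cdot v\le2u_1v_1$. If $X\le u_1<2X$ and
$f(u\cdot v)\ne0$, this forces $X\le2N$ and $Y/16\le v_1\le Y$.
\end{pf}

\section{A Bilinear Estimate}

For a finitely supported $f$ on the positive integers, and a Dirichlet
character $\chi$, set
\[F_d(\chi,t):=\sum_{l\ge1}f(dl)\chi(l)l^{-it}.\]
Given $X\ge1$, put $T_q:=4X^2/q$ and
\[\cM:=\sum_{dm\le4X^2}\frac dm\sum_{\chi\bmod m}
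\int_{\bR}|F_d(\chi,t)|^4\Big(1+\frac{|t|}{T_{dm}}\Big)^{-4}dt.\]

\begin{propo}\label{bil}
Let $1\le X\le2N$ and $Y=2N/X$, and let $f:\bZ\to\bC$ be supported in
$[N/2,2N]$. Let $U$ be a set of primitive vectors with $X\le u_1<2X$ and
$1\le u_2\le u_1$, and let $V\subset\bZ^2$ be a finite set on which
$|v_2|\le Y$. Then for all coefficients with $|\alpha(u)|,|\alpha'(v)|\le1$
\[\Big|\sum_{u\in U}\sum_{v\in V}\alpha(u)\alpha'(v)f(u\cdot v)\Big|^2
\ll|U|\,|V|\big(Y^2\max|f|^2+N^\vep\cM^{1/2}\big).\]
\end{propo}
\begin{pf}
{\bf 1)} Choose a smooth $\Phi\ge0$, supported in $[-2,2]$ and equal to $1$
on $[-1,1]$. Define the Hermitian matrix
\[K(u,u'):=\sum_{v\in\bZ^2}\Phi(v_2/Y)\,f(u\cdot v)\overline{f(u'\cdot v)}
\qquad(u,u'\in U).\]
By the Cauchy--Schwarz inequality in $v$, the left side is at most
$|U|\,|V|\,\|K\|$. For given $u$ and $v_2$ there are $O(Y)$ values of $v_1$
with $f(u\cdot v)\neq0$, so $K(u,u)\ll Y^2\max|f|^2$. We bound the
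off-diagonal part of $K$ by its Hilbert--Schmidt norm. Distinct elements of
$U$ are not parallel, so it suffices to prove
\begin{equation}\label{HS}
\sum_{1\le q\le4X^2}\ \sum_{u_1u_2'-u_2u_1'=q}|K(u,u')|^2\ll N^\vep\cM.
\end{equation}
From now on fix $q$ and write $T=T_q\ge1$.

{\bf 2)} The map $v\mapsto(n,n'):=(u\cdot v,u'\cdot v)$ sends $\bZ^2$
bijectively onto a lattice of index $q$. Since $u$ and $u'$ are primitive,
each of $n,n'$ takes the value $1$. The lattice therefore has the form
\[\Gamma_\rho:=\{(n,n')\in\bZ^2\mid n'\equiv\rho n\bmod q\},
\qquad\rho\in(\bZ/q\bZ)^\times.\]

Each $\rho$ arises from $O(T)$ pairs $(u,u')$. Indeed, $(u_1,u_1')$ and
$(u_2,u_2')$ form a positively oriented basis of $\Gamma_\rho$. The first
vector determines the second up to adding multiples of the first, and hence
completely, because $1\le u_2\le u_1$. Two different first vectors are
positive and primitive in $\Gamma_\rho$, so their determinant has modulus at
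least $q$. Their slopes $u_1'/u_1\in(1/2,2)$ thus differ by at least $1/T$.

{\bf 3)} We now separate $n$ from $n'$. We have $qv_2=u_1n'-u_1'n$. So with
\[x:=\ln\frac{u_1'n}{XN},\qquad y:=\ln\frac{u_1n'}{u_1'n}\]
we get $v_2/Y=Te^x(e^y-1)/8$. In all non-zero terms $|x|,|y|\le3$. Take a
smooth compactly supported $\omega$ equal to $1$ on $[-3,3]$, and put
\[G(x,y):=\omega(x)\omega(y)\,\Phi\big(Te^x(e^y-1)/8\big).\]
This function is supported in $|x|\ll1$, $|y|\ll1/T$, and
$\partial_x^i\partial_y^jG\ll_{i,j}T^j$. Hence
\begin{align}
G(x,y)&=\iint\widehat G(\xi,t)e^{i\xi x+ity}\,d\xi\,dt,\nonumber\\
\widehat G(\xi,t)&\ll T^{-1}(1+|\xi|)^{-6}(1+|t|/T)^{-4}.\label{Ghat}
\end{align}
Here $e^{i\xi x+ity}$ equals $n^{i(\xi-t)}(n')^{it}$ times a number of
modulus one which does not depend on $n,n'$.

On $\Gamma_\rho$ we have $\gcd(n,q)=\gcd(n',q)=:d$. With $m:=q/d$, the
points belonging to a given $d$ are the $(dl,dl')$ with $l,l'$ prime to $m$
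and $l'\equiv\rho l\bmod m$. Detecting these conditions by characters gives
\[|K(u,u')|\le\sum_{dm=q}\iint|\widehat G(\xi,t)|\,
|C_d(\rho,\xi,t)|\,d\xi\,dt,\]
where
\[C_d(\rho,\xi,t):=\frac1{\varphi(m)}\sum_{\chi\bmod m}
\chi(\rho)F_d(\chi,t-\xi)\overline{F_d(\chi,t)}.\]

{\bf 4)} By orthogonality of characters
\[\sum_{\rho\in(\bZ/q\bZ)^\times}|C_d(\rho,\xi,t)|^2
=\frac{\varphi(q)}{\varphi(m)^2}\sum_{\chi\bmod m}
|F_d(\chi,t-\xi)|^2|F_d(\chi,t)|^2,\]
and $\varphi(q)/\varphi(m)^2\ll N^\vep d/m$. We apply Cauchy--Schwarz to
the bound for $K$, using $\iint|\widehat G|\ll1$ and the divisor bound.
With the count from 2), the inner sum in (\ref{HS}) is then
\[\ll N^\vep\sum_{dm=q}\frac dm\sum_{\chi\bmod m}\iint T|\widehat G(\xi,t)|
\big(|F_d(\chi,t-\xi)|^4+|F_d(\chi,t)|^4\big)\,d\xi\,dt.\]
Insert (\ref{Ghat}), and in the first term use
$1+|t-\xi|/T\le(1+|\xi|)(1+|t|/T)$. Integrating over $\xi$ and summing over
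$q$ yields (\ref{HS}).
\end{pf}

We record a direct consequence of the definition of $\cM$. If
\begin{equation}\label{point}
|F_d(\chi,t)|\le Hd^{-1/2}(1+|t|/T_{dm})^{2/3}
\end{equation}
for all terms occurring in $\cM$, then
\begin{equation}\label{M}
\cM\ll H^4\sum_{dm\le4X^2}\frac{T_{dm}}d\ll H^4X^2N^\vep.
\end{equation}

\section{The Twisted Partition Function}

\begin{theorem}\label{main}
Uniformly on compact subsets of the half-plane $\Re s>5/3$,
\[Z_k^C(s,\lambda)=\frac{\zeta(s)\,\zeta(2s-2)}{\zeta(s-1)\,\zeta(2s)}
+O\big(k^{5/3-\Re s+\vep}\big).\]
\end{theorem}
\begin{pf}
{\bf 1)} Let $f(n):=\lambda(n)W(n/N)$. By complete multiplicativity and
Mellin inversion
\[F_d(\chi,t)=\frac{\lambda(d)}{2\pi i}\int_{\Re y=2}
\widetilde W(y)\Big(\frac Nd\Big)^y\,
\frac{L(2y+2it,\chi^2)}{L(y+it,\chi)}\,dy.\]
Moving the line to $\Re y=1/2+\vep$ and using (\ref{grh}), we find
\[F_d(\chi,t)\ll(N/d)^{1/2}\big(Nm(1+|t|)\big)^\vep.\]
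So (\ref{point}) holds with $H\ll N^{1/2+\vep}$, and by (\ref{M})
\begin{equation}\label{Mlambda}
\cM^{1/2}\ll XN^{1+\vep}\qquad(1\le X\le2N).
\end{equation}

{\bf 2)} We claim that
\begin{equation}\label{key}
\sum_wz^{|w|}f(h(w))\ll N^{5/3+\vep}\qquad(|z|=1).
\end{equation}
We may assume $N\ge8$, and apply Lemma \ref{cut} with $X_0:=N^{1/3}$.
Note that $|U_X|\ll XX_0$ and $|V_X|\le Y^2$. By Proposition \ref{bil} and
(\ref{Mlambda}), the squared modulus of the term belonging to $X$ is
\[\ll N^{2+\vep}\,\frac{X_0}X\Big(\frac{N^2}{X^2}+XN\Big)
\le N^{2+\vep}\Big(\frac{N^2}{X_0^2}+X_0N\Big)=2N^{10/3+\vep}.\]
There are $O(\ln N)$ values of $X$, so (\ref{key}) follows.

{\bf 3)} For $1\le k\le\infty$ put $S_k(N):=\sum_{|w|<k}f(h(w))$. Only
words with $|w|<2N$ contribute. So with $k':=\min(k,2N)$
\[S_k(N)=\int_0^1\Big(\sum_{0\le j<k'}e^{-2\pi ij\theta}\Big)
\sum_we^{2\pi i|w|\theta}f(h(w))\,d\theta.\]
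The first factor has $L^1$-norm $O(\ln2N)$. Thus (\ref{key}) gives
$S_k(N)\ll N^{5/3+\vep}$, {\em uniformly in} $k$.

Consequently $1+\sum_NN^{-s}S_\infty(N)$ converges locally uniformly for
$\Re s>5/3$. It agrees with the right side of (\ref{conj}) for $\Re s>2$,
and hence everywhere in this half-plane. By (\ref{ZC}) it differs from
$Z_k^C(s,\lambda)$ by
\[\sum_{N>k/2}N^{-s}\big(S_\infty(N)-S_k(N)\big)\ll k^{5/3-\Re s+\vep}.\]
This proves the theorem.
\end{pf}

Any common zero-free half-plane $\Re s>\theta$, with $1/2\le\theta<1$,
suffices to pass the critical point. One then has $H\ll N^{\theta+\vep}$,
and the choice $X_0=N^{2(1-\theta)/3}$ gives convergence for
$\Re s>(4+2\theta)/3$. The earlier value $\theta=7/8$ of \cite{Op} already
yields $\Re s>23/12$.

On the other hand, (\ref{HS}) and (\ref{Mlambda}) say that the correlations
$K(u,u')$, which are sums of about $Y^2$ signs, have mean square
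$O(Y^2N^\vep)$ when $X=X_0$. This is square-root cancellation. To go below
$5/3$ along these lines one would need more information about $K$ than the
size of its entries.

\section{Divisibility of the Energy Levels}

To count primes we first need the probability that $h$ is divisible by a
given number. For squarefree $d$ let $\nu(d):=\prod_{p\mid d}(p+1)$. This
is the cardinality of the projective line $\bP_d$ over $\bZ/d\bZ$.

\begin{propo}\label{equi}
For $0\le\beta<2$, uniformly in squarefree $d$,
\[\LA1_{d\bZ}\RA_k=\frac1{\nu(d)}+O(e^{-ck}).\]
\end{propo}

Uniform estimates of this kind for hyperbolic systems go back to Bourgain,
Gamburd and Sarnak \cite{BGS}. Here a short argument is possible, because
the transfer operator is positive on a Hilbert space of Laplace transforms,
as in the work of Mayer \cite{Ma} and Isola \cite{Is}.
\medskip

\begin{pf}
{\bf 1)} Let $\beta>0$. For $v\in(0,\infty)^2$ put
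$\delta_v(t):=v_1^{-\beta}e^{-tv_2/v_1}$, and let $\cH$ be the closed span
of these functions in $L^2(\bR_+,t^{\beta-1}dt/\Gamma(\beta))$. Then
\[(\delta_v,\delta_{v'})=(v_1v_2'+v_2v_1')^{-\beta}.\]
Multiplication by $e^{-t}$ is an operator $\cA$ with $0\le\cA\le1$ and
$\cA\delta_v=\delta_{Av}$. Interchanging $v_1$ and $v_2$ defines a unitary
involution of $\cH$. It conjugates $\cA$ into an operator $\cB$ with
$0\le\cB\le1$ and $\cB\delta_v=\delta_{Bv}$. For $\beta=0$ the same
relations hold with $\cH=\bC$, $\delta_v=1$ and $\cA=\cB=1$.

For each fixed $v$, the number $((\cA+\cB)^k\delta_v,\delta_v)$ lies
between two positive constant multiples of $Z_k^G(\beta)$. So by the
spectral theorem $\|\cA+\cB\|=r:=r(\beta)$, and
$\Delta:=r-\cA-\cB\ge0$.

Let $\pi$ be the permutation representation of ${\rm SL}(2,\bZ)$ on
$\ell^2(\bP_d)$. On $\cH\otimes\ell^2(\bP_d)$ consider
$\cL:=\cA\otimes\pi(A)+\cB\otimes\pi(B)$. Since $d\mid h(w)$ exactly when
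$w\one$ represents the point $[1:-1]$,
\[Z_k^G(\beta,1_{d\bZ})=
\big(\cL^k(\delta_\one\otimes1_{[1:1]}),\,\delta_\one\otimes1_{[1:-1]}\big).\]
The constant functions on $\bP_d$ contribute $Z_k^G(\beta)/\nu(d)$. Let
$\ell^2_0$ be their orthogonal complement. It remains to show that
$\|\cL^2\|\le(1-c)r^2$ on $\cH\otimes\ell^2_0$, uniformly in $d$.

{\bf 2)} For unit vectors $x,y\in\cH\otimes\ell_0^2$ put $z_A:=\pi(A)x-y$
and $z_B:=\pi(B)x-y$. Expanding the right side shows that
\[2r-2\Re(\cL x,y)=(\Delta x,x)+(\Delta y,y)+(\cA z_A,z_A)+(\cB z_B,z_B).\]
In particular $\|\cL\|\le r$. Since $\Delta+\cA=r-\cB\ge r-1$, and $\pi(A)$
commutes with $\Delta$,
\begin{align}
(r-1)\|z_A\|^2&\le2(\Delta x,x)+2(\Delta y,y)+(\cA z_A,z_A)\nonumber\\
&\le4\big(r-\Re(\cL x,y)\big).\label{defect}
\end{align}
The same holds for $z_B$. Recall that $r>1$ by (\ref{growth}).

Suppose that $\|\cL^2x\|\ge(1-\tau)r^2$ with $0<\tau<1$, and take
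$y:=\cL x/\|\cL x\|$. Both $\|\cL x\|$ and $\|\cL y\|$ are at least
$(1-\tau)r$. Apply (\ref{defect}) to $(x,y)$ and to
$(y,\cL y/\|\cL y\|)$. Up to errors $O(\sqrt\tau)$ we get
$\pi(A)x=y=\pi(B)x$ and $\pi(A)y=\pi(B)y$. So $R:=A^{-1}B$ and $A^{-1}RA$
both move $x$ by $O(\sqrt\tau)$.

{\bf 3)} With $S:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
we have $A=SR$ and $S^2=R^3=-1$. The group $\Gamma'$ generated by $R$ and
$A^{-1}RA$ is thus generated by $R$ and $S^{-1}RS$. It is normal, and
${\rm SL}(2,\bZ)=\Gamma'\cup\Gamma'A$. As $A$ fixes $[0:1]$, the group
$\Gamma'$ is transitive on $\bP_d$. So it has no non-zero invariant vector
in $\cH\otimes\ell_0^2$.

Selberg's eigenvalue bound implies the following
\cite[Chapter 4]{Lu}. For a subgroup of finite index in ${\rm SL}(2,\bZ)$
with a given finite set of generators, there is a $c>0$ such that, in every
unitary representation which factors through reduction modulo an integer and
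has no non-zero invariant vector, each unit vector is moved at least $c$ by
some generator. Hence $\tau$ is bounded below, independently of $d$.
\end{pf}

\section{Primes at High Temperature}

Throughout this section $s=\beta\in[0,2)$. Proposition \ref{bil} is useful
only if $U$ and $V$ are large. So we first show that the Gibbs measure gives
little weight to sparse sets. Put $\kappa:=17/10$.

\begin{lemma}\label{sparse}
Let $E$ be a set of words of length $j$. If $h\ge H\ge1$ on $E$ and
$|E|\le H^\kappa$, then $\sum_{w\in E}h(w)^{-\beta}\ll e^{-cj}Z_j^G(\beta)$.
\end{lemma}
\begin{pf}
For $\beta\ge\kappa$ the sum is at most $1$, and (\ref{growth}) applies.
For $\beta<\kappa$ it is at most $|E|^{1-\beta/\kappa}$. Put
$b:=3^{1/(1+\kappa)}$. As $(3/2)^{27/10}<3$, we have $b>3/2$ and
$b^\kappa=3/b<2$. By property 3) of Sect.\ 2,
$|E|\le\min(H^\kappa,2\cdot3^j/H)\ll b^{\kappa j}$. So the sum is
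$\ll b^{\kappa j}(3/2)^{-\beta j}\ll(b^\kappa/2)^jZ_j^G(\beta)$.
\end{pf}

Fix $\eta>0$, let $k$ be large, and suppose that
\begin{equation}\label{range}
e^{\eta k}\le X_0\le N^{2/3},\qquad N\le2^{k+2}.
\end{equation}
A {\em block} is a non-empty set $U\times V$ of the form
\[U=\{u\in U_X\mid\ell(u)=j\},\qquad V=\{v\in V_X\mid\ell(v)=k-j\}.\]
There are $O(k^2)$ blocks, and each has $X\le(k+1)X_0$ by property 1).
We call a block {\em dense} if $|U|\ge X^\kappa$ and
$|V|\ge(Y/16)^\kappa$.

\begin{lemma}\label{blocks}
Assume (\ref{range}). Let $f(n)=g(n)W(n/N)$, where $g\ll N^\vep$ on
$[N/2,2N]$. If
\begin{equation}\label{dense}
\sum_{u\in U}\sum_{v\in V}f(u\cdot v)\ll e^{-ck}|U|\,|V|
\end{equation}
for every dense block, then $\LA g\,\Theta(\cdot/N)\RA_k\ll e^{-c'k}$, where
$c'>0$ depends only on $\beta$, $\eta$ and $c$.
\end{lemma}
\begin{pf}
Taking the coefficient of $z^k$ in Lemma \ref{cut}, we see that
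$Z_k^G(\beta,g\,\Theta(\cdot/N))$ is $2N^{-\beta}$ times the sum of
$f(u\cdot v)$ over all blocks. The words corresponding to $U$ have
$X\le h\le4X$, and those corresponding to $V$ have $Y/16\le h\le2Y$. So by
property 2)
\[N^{-\beta}|U|\,|V|\ll Z_j^G(\beta)Z_{k-j}^G(\beta)\le Z_k^G(\beta).\]
Together with (\ref{dense}) this disposes of the dense blocks.

We have $X\ge e^{\eta k}$ and $Y\ge e^{\eta k/2}/(k+1)$. Since
$h(w)\le2^{|w|+1}$, both $j$ and $k-j$ are $\gg k$. If a block is not dense,
Lemma \ref{sparse} therefore improves the last display by a factor
exponentially small in $k$. The trivial bound for $f$ then suffices.
\end{pf}

\begin{theorem}\label{pnt}
Let $\Lambda$ be the von Mangoldt function. For each $0\le\beta<2$ there is
a $c>0$ such that
\[\LA\lambda\RA_k=O(e^{-ck})\qquad\mbox{and}\qquad
\LA\Lambda\RA_k=\frac{\pi^2}6+O(e^{-ck}).\]
The same holds in the canonical ensemble.
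\end{theorem}
\begin{pf}
Following Heath-Brown \cite{HB}, we approximate $\Lambda$ by
\[\Lambda_P(n):=\sum_{q\le P}\frac{\mu(q)}{\varphi(q)}c_q(n),\]
where
\[c_q(n):=\sum_{a\in(\bZ/q\bZ)^\times}e^{2\pi ian/q}
=\sum_{b\mid\gcd(q,n)}b\,\mu(q/b).\]
As $|c_q(n)|\le\gcd(q,n)$, the absolute values of the terms of
$\Lambda_P(n)$ add up to $O((nP)^\vep)$. Let $\eta>0$ be small, and let
$Q_0$ be the power of two with $e^{\eta k}/2<Q_0\le e^{\eta k}$.

{\bf 1)} {\em Small moduli.} For squarefree $q$, Proposition \ref{equi}
gives
\[\LA c_q\RA_k=\frac{\mu(q)}{\nu(q)}+O(\nu(q)e^{-ck}).\]
Moreover
\[\sum_{q\ge1}\frac{\mu(q)^2}{\varphi(q)\nu(q)}
=\prod_p\Big(1+\frac1{p^2-1}\Big)=\frac{\pi^2}6.\]
So $\LA\Lambda_{Q_0}\RA_k=\pi^2/6+O(Q_0^{-1}+Q_0^2e^{-ck})$. We fix $\eta$
with $2\eta<c$ and $e^{6\eta}<r(\beta)$.

It remains to prove $\LA g\,\Theta(\cdot/N)\RA_k\ll e^{-ck}$ for
$g=\lambda$ and $g=\Lambda-\Lambda_{Q_0}$, and for each of the $O(k)$ powers
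of two $N\le2^{k+2}$. There are $O(N^2)$ words with $h\le2N$, so by the
choice of $\eta$ we may assume $N\ge e^{3\eta k}$. Let $P$ be the power of
two with $N^{1/3}\le P<2N^{1/3}$, and split
\[\Lambda-\Lambda_{Q_0}=\sum_{Q=Q_0,2Q_0,\ldots,P/2}
(\Lambda_{2Q}-\Lambda_Q)+(\Lambda-\Lambda_P).\]
We verify (\ref{dense}) for each term on the right, and for $\lambda$.

{\bf 2)} {\em Intermediate moduli.} For $g=\Lambda_{2Q}-\Lambda_Q$ take
$X_0:=Q^2$, which satisfies (\ref{range}). On a block, $W(u\cdot v/N)$ is a
fixed smooth function of $(u/X,v/Y)\in[0,2]^4$. Cutting it off smoothly
and applying Fourier inversion separates $u$ from $v$ at bounded cost. So we
have to estimate $\sum_{Q<q\le2Q}|D_q|/\varphi(q)$, where
\[D_q:=\sum_{u\in U}\sum_{v\in V}\alpha(u)\alpha'(v)c_q(u\cdot v),
\qquad|\alpha|,|\alpha'|\le1.\]
Put $\widehat\alpha(y):=\sum_u\alpha(u)e^{2\pi iu\cdot y}$. For primitive
$x\in(\bZ/q\bZ)^2$ let $\alpha_q'(x)$ be the sum of $\alpha'(v)$ over those
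$v\in V$ which are congruent modulo $q$ to a unit multiple of $x$. Then
\[D_q=\sum_{x\ {\rm primitive}}\widehat\alpha(x/q)\,\alpha'_q(x).\]

The two-dimensional large sieve \cite{Hux} states that, for $\alpha$
supported in $[1,2X]^2$, the sum of $|\widehat\alpha|^2$ over a
$\delta$-separated subset of $(\bR/\bZ)^2$ is
$\ll(X+\delta^{-1})^2\sum|\alpha|^2$. The points $x/q$ with $q\le2Q$ are
$(2Q)^{-2}$-separated. So on a dense block
\[\sum_{q\le2Q}\sum_x|\widehat\alpha(x/q)|^2\ll X^2|U|
\le X^{2-\kappa}|U|^2\ll N^\vep Q^{3/5}|U|^2.\]
If $v\ne v'$ both contribute to $\alpha_q'(x)$, then $q$ divides their
determinant, which is not zero. Hence
\[\sum_{q\le2Q}\sum_x|\alpha'_q(x)|^2\ll Q\big(Q|V|+N^\vep|V|^2\big)
\ll N^\vep Q|V|^2,\]
where we used $|V|\gg(N^{1/3}/k)^\kappa\gg Q$. By Cauchy--Schwarz
\[\sum_{Q<q\le2Q}\frac{|D_q|}{\varphi(q)}\ll N^\vep Q^{-1/5}|U|\,|V|.\]
As $Q\ge Q_0$, this is (\ref{dense}).

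{\bf 3)} {\em Character sums for the remainder.} For $g=\Lambda-\Lambda_P$
take $X_0:=N^{1/3}$, so that $X\ll N^{1/3+\vep}$. Let $dm\le4X^2$, let
$\chi$ be a character modulo $m$, and let $\chi_0$ be the principal one.
Put $I_d(t):=\widetilde W(1-it)(N/d)^{1-it}$.

By Mellin inversion and (\ref{grh}), the contribution of $\Lambda$ to
$F_1(\chi,t)$ is
\[1_{\chi=\chi_0}I_1(t)+O\big(N^{1/2}(Nm(1+|t|))^\vep\big).\]
For $d>1$ its contribution to $F_d$ is $O(\ln N)$, since only the powers of
a single prime can occur.

For $\Lambda_P$ we use that, for every $M>0$,
\[\sum_l\chi(l)l^{-it}W(l/M)=
1_{\chi=\chi_0}\frac{\varphi(m)}m\widetilde W(1-it)M^{1-it}
+O\big((m(1+|t|))^{1/2+\vep}\big).\]
This follows by moving the Mellin integral to $\Re y=0$ and applying the
convexity bound there. We insert the divisor formula for $c_q(dl)$, noting
that $b\mid dl$ means that $b/\gcd(b,d)$ divides $l$. The error terms add
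up to
\[\ll P^{1+\vep}(m(1+|t|))^{1/2+\vep}
\ll N^{2/3+\vep}d^{-1/2}(1+|t|/T_{dm})^{2/3}.\]

Main terms occur only for $\chi=\chi_0$. The one coming from $c_q$ is
$I_d(t)$ times the mean value of the periodic function
$l\mapsto c_q(dl)\chi_0(l)$. For squarefree $q$ the Chinese remainder
theorem shows that this mean is $c_q(d)\varphi(m)/m$ if $q\mid dm$, and zero
otherwise. Now
\[\frac{\varphi(m)}m\sum_{q\mid dm}\frac{\mu(q)c_q(d)}{\varphi(q)}
=\frac{\varphi(m)}m\prod_{p\mid dm}\Big(1-\frac{c_p(d)}{p-1}\Big)=1_{d=1}.\]
So the main terms of $\Lambda$ and $\Lambda_P$ cancel, except for the
$O(N^\vep)$ squarefree divisors $q>P$ of $dm$. For each of these
\[\frac{|c_q(d)|}{\varphi(q)}=\frac1{\varphi(q/\gcd(q,d))}
\ll N^\vep\min(1,d/P)\le N^\vep(d/P)^{1/2}.\]
Since $I_d(t)\ll(N/d)(1+|t|)^{-1}$, we obtain altogether
\[F_d(\chi,t)\ll\frac{N^\vep}{d^{1/2}}
\Big(N^{2/3}(1+|t|/T_{dm})^{2/3}+1_{\chi=\chi_0}\frac{N^{5/6}}{1+|t|}\Big).\]
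The first term contributes $O(N^{8/3+\vep}X^2)$ to $\cM$, by (\ref{M}). The
second contributes $O\big(N^{10/3+\vep}\sum_{dm\le4X^2}(dm)^{-1}\big)$. Thus
$\cM\ll N^{10/3+\vep}$.

{\bf 4)} By (\ref{Mlambda}) the last bound also holds for $g=\lambda$, with
the same $X_0$. In both cases Proposition \ref{bil} gives
\[\Big|\sum_{u\in U}\sum_{v\in V}f(u\cdot v)\Big|^2\ll N^{5/3+\vep}|U|\,|V|.\]
A dense block has $|U|\,|V|\gg N^\kappa$, and $\kappa=17/10>5/3$. This
proves (\ref{dense}), and with it both assertions for the grand canonical
ensemble.

By (\ref{ZC}) the errors in the canonical ensemble are
\[\ll\frac{1+\sum_{j<k}e^{-cj}Z_j^G(\beta)}{Z_k^C(\beta)},\]
which is exponentially small by (\ref{growth}).
\end{pf}

Stern's diatomic sequence is defined by $a(1)=1$, $a(2n)=a(n)$ and
$a(2n+1)=a(n)+a(n+1)$. Let $\gamma=0.396212\ldots$ be the Lyapunov exponent
of a product of independent factors equal to $A$ or $B$ with equal
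probability \cite{BDS}.

\begin{coro}\label{stern}
As $k\to\infty$,
\[\big|\{2^k\le n<2^{k+1}\mid a(n)\mbox{ is prime}\}\big|
\sim\frac{\pi^2}{6\gamma}\cdot\frac{2^k}k.\]
\end{coro}
\begin{pf}
For $2^k\le n<2^{k+1}$ the vectors $(a(n),a(n+1))^t$ run through the $w\one$
with $|w|=k$. So the $a(n)$ are the values of $h_k^C$, and Theorem
\ref{pnt} at $\beta=0$ gives $\sum_n\Lambda(a(n))\sim2^k\pi^2/6$.

Bettin, Drappeau and Spiegelhofer \cite[Theorems 1.1 and 1.2]{BDS} show that
for small $|\tau|$ the mean of $a(n)^\tau$ over this range is
$\exp(k\psi(\tau)+O(1))$, with $\psi$ holomorphic, $\psi(0)=0$ and
$\psi'(0)=\gamma$. By Markov's inequality,
$|\ln a(n)-\gamma k|\le\vep k$ for all but an exponentially small
proportion of these $n$. There are $O(e^{k/5})$ proper prime powers up to
$e^{2k/5}$, and each is attained at most $e^{2k/5}$ times. As $\gamma<2/5$
and $e^{3/5}<2$, they can be neglected. Each remaining prime value has
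weight $(\gamma+O(\vep))k$, and the corollary follows.
\end{pf}

\end{document}
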